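\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Hyp}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Zam}{Remark}[section]
\newtheorem{Op}{Definition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Hensley's threshold $1/2$ in Zaremba's problem\\ for generic linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b/d$ run through the continued fractions with partial quotients in a finite alphabet of Hausdorff dimension $\delta$. The denominators $d$ are expected to cover almost all admissible integers as soon as $\delta>1/2$. The published theorems need $\delta>0.7748\ldots$ We prove that the threshold is exactly $1/2$ when $d$ is replaced by $\lfloor d+\beta b\rfloor$, for almost every $\beta$ with respect to any Ahlfors regular measure of positive dimension. This includes the alphabet $\{1,2\}$. More generally, for every alphabet we count the values $d+\beta b$ asymptotically in almost all intervals of length $X^{1-2\delta+\varepsilon}$ near $X$, and this exponent is best possible. For the denominators themselves ($\beta=0$) we do not reach the conjecture; we obtain the same formula for intervals of length $X^{(1-\delta)/(1+\delta)+\varepsilon}$.

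\noindent\textbf{Bibliography:} 21 titles.

\noindent\textbf{Keywords:} continued fraction, Zaremba's conjecture, Hensley's conjecture, renewal theorem.
\end{abstract}

\section{History of the problem}

Fix a finite alphabet $\A\subset\mathbb N$ with at least two letters, and consider the reduced fractions
\begin{equation}\label{cf}
\frac bd=[a_1,\ldots,a_k]=\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_k}}},\qquad a_1,\ldots,a_k\in\A .
\end{equation}
Let $\D_\A$ be the set of their denominators, and put $\D_\A(N)=\D_\A\cap[1,N]$. Let $\delta\in(0,1)$ be the Hausdorff dimension of the set $\CC_\A$ of infinite continued fractions over $\A$.

\begin{Hyp}[Zaremba \cite{Z}] If $\A=\{1,2,3,4,5\}$, then $\D_\A=\mathbb N$.\end{Hyp}

Hensley \cite{H1} showed that the number of fractions (\ref{cf}) with $d\le N$ has order $N^{2\delta}$. Hence $\D_\A$ has density zero when $\delta<1/2$. He proposed in \cite{H2} that $\delta>1/2$ suffices to obtain all large integers. There can be congruence obstructions \cite{BK}, and related semigroups have reciprocity obstructions \cite{RS}. Call an integer admissible if it is congruent to an element of $\D_\A$ modulo every $q$. The following form of the conjecture is consistent with both kinds of obstruction.

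\begin{Hyp}\label{hens} If $\delta>1/2$, then $\D_\A$ contains almost all admissible integers.\end{Hyp}

The basic example is $\A=\{1,2\}$, for which $\delta=0.5312\ldots$ (see \cite{PV}).

\begin{Th}[Bourgain and Kontorovich \cite{BK}] Conjecture \ref{hens} holds for $\delta>307/312$.\end{Th}

The work of Frolenkov and Kan \cite{FK} and of Huang \cite{Hu} lowered the threshold to $5/6$. Kan reached $11/14$ in \cite{K4}, and later $(\sqrt{40}-4)/3=0.7748\ldots$ in \cite{K3}. The recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} present a proof of Zaremba's conjecture with a very large constant in place of $5$. They do not concern small alphabets.

For smaller $\delta$, the results in the literature known to me are lower bounds for $|\D_\A(N)|$. By \cite{BK}, this number is always $\gg N^\delta$. For $\delta>1/2$ it is $\gg N^{\delta+(2\delta-1)(1-\delta)/(5-\delta)-\varepsilon}$, which gives the exponent $0.5378$ for $\{1,2\}$. The gain over $N^\delta$ was enlarged in \cite{Ks}.

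\section{Main results of the paper}

The denominator is the value at $\beta=0$ of the linear form $d+\beta b$, and Hensley's heuristic applies equally to every $\beta\in[0,1]$. Let $N_\beta(X)$ be the number of words $(a_1,\ldots,a_k)$ in (\ref{cf}) with $d+\beta b\le X$. By Lemma \ref{ren} below, $N_\beta(X)\sim c(\beta)X^{2\delta}$ with $c(\beta)>0$.

A probability measure $\nu$ on $[0,1]$ is called \emph{(Ahlfors) regular} if there are $\kappa>0$ and $C\ge1$ such that
\begin{equation}\label{reg}
C^{-1}r^\kappa\le\nu([x-r,x+r])\le Cr^\kappa\qquad(x\in\operatorname{supp}\nu,\ 0<r\le1).
\end{equation}
Examples are Lebesgue measure and the normalized Hausdorff measures on the middle-third set and on $\CC_\A$ itself. The dimension $\kappa$ may be arbitrarily small.

\begin{Th}\label{T1} Let $\delta>1/2$ and let $\nu$ be regular. Then for $\nu$-almost every $\beta$, almost every positive integer equals $\lfloor d+\beta b\rfloor$ for some fraction (\ref{cf}). More precisely, the number $r_\beta(n)$ of words with $\lfloor d+\beta b\rfloor=n$ satisfies
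\[
\sum_{n\le X}\bigl|r_\beta(n)-2\delta c(\beta)n^{2\delta-1}\bigr|=o(X^{2\delta}).
\]
\end{Th}

The other two theorems make no assumption on $\delta$. They concern the formula
\begin{equation}\label{main}
\int_X^{2X}\bigl|N_\beta(y+H)-N_\beta(y)-2\delta c(\beta)Hy^{2\delta-1}\bigr|\,dy=o(HX^{2\delta})\qquad(X\to\infty).
\end{equation}

\begin{Th}\label{T2} Let $\nu$ be regular. Then for $\nu$-almost every $\beta$ and every $\varepsilon>0$, formula (\ref{main}) holds uniformly for $X^{1-2\delta+\varepsilon}\le H\le X^{1-\varepsilon}$.\end{Th}

\begin{Th}\label{T3} For every $\beta\in[0,1]$, in particular for $\beta=0$, and for every $\varepsilon>0$, formula (\ref{main}) holds uniformly for $X^{\frac{1-\delta}{1+\delta}+\varepsilon}\le H\le X^{1-\varepsilon}$.\end{Th}

\begin{Zam} Only $O(X^{2\delta})$ values $d+\beta b$ lie below $3X$. Therefore neither the threshold $1/2$ in Theorem \ref{T1} nor the exponent $1-2\delta$ in Theorem \ref{T2} can be lowered, for any $\beta$.\end{Zam}

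\begin{Zam} Conjecture \ref{hens} is not proved here, since Theorem \ref{T1} says nothing about the single point $\beta=0$. What is proved for actual denominators is Theorem \ref{T3}. For $\A=\{1,2\}$ it shows that almost every interval $(y,y+y^{0.307}]$ contains the expected number of denominators, counted with multiplicity. For every alphabet it implies $|\D_\A(N)|\gg_\varepsilon N^{2\delta/(1+\delta)-\varepsilon}$.\end{Zam}

\section{Notation}

Put $A=\max\A$. Implied constants may depend on $\A$; further dependence is indicated where it occurs. The letters $\sigma,\omega,\pi$ denote finite words over $\A$, and $\bar\sigma$ is $\sigma$ read backwards. The unit mass at $x$ is $\e_x$, and $\|\mu\|$ is the total mass of a measure $\mu$. The spectrum of a function $G$ is the support of $\widehat G(t)=\int G(u)e^{-itu}du$. We use Bernstein's inequality: if the spectrum lies in $[-T,T]$, then $\|G'\|_p\le T\|G\|_p$ in $L^p(\mathbb R)$ for every $p\ge1$.

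\section{Origin of the ideas}

The only source of cancellation in the proof is that the mixed derivative of $\log(1+\alpha x)$ does not vanish. This is the mechanism of Dolgopyat \cite{Do}. It was used for Cantor sets by Naud \cite{Na} and by Dyatlov and Jin \cite{DJ}, and for continued fractions by Magee, Oh and Winter \cite{MOW}. In $L^2$ it saves a small power, which is enough for intervals of length $X^{1-c}$ with a small $c>0$.

Here the mechanism is run in $L^{1+s}$ with a very small $s$. An overlap between terms then costs only $O(s)$, while the cancellation it causes does not shrink with $s$. As a result the terms add up almost as if their supports were disjoint, and this gives the optimal exponent (Theorem \ref{key}). Moments of order just above one are a classical tool for sharp thresholds in random cascades \cite{KP}. The form of Theorem \ref{T2} is modelled on the projection theorems of Marstrand \cite{Ma} and of Hochman and Shmerkin \cite{HS}. The main term comes from Lalley's renewal theorem \cite{La}.

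\section{Basic properties of the forms $K_\sigma$}

For $\sigma=(a_1,\ldots,a_k)$ let $\alpha_\sigma=b_\sigma/d_\sigma$ be the fraction (\ref{cf}). For $x\in[0,1]$ put
\[
K_\sigma(x)=d_\sigma+xb_\sigma,\qquad h_\sigma(x)=[a_k,\ldots,a_2,a_1+x],\qquad
\lambda_\sigma(x)=\frac{K_\sigma'(x)}{K_\sigma(x)}\in[0,1].
\]
For the empty word, $b=0$, $d=1$ and $h$ is the identity. We have $d_{\bar\sigma}=d_\sigma$, $h_\sigma(0)=\alpha_{\bar\sigma}$ and $d_\sigma\le K_\sigma\le2d_\sigma$. Induction on the length gives
\begin{equation}\label{coc}
K_{\sigma\omega}(x)=K_\sigma(x)K_\omega(h_\sigma x),\qquad h_{\sigma\omega}=h_\omega\circ h_\sigma,\qquad |h_\sigma'|=K_\sigma^{-2},
\end{equation}
and logarithmic differentiation gives
\begin{equation}\label{lam}
\lambda_{\sigma\omega}(x)=\lambda_\sigma(x)+h_\sigma'(x)\lambda_\omega(h_\sigma x).
\end{equation}
In particular $d_\sigma d_\omega\le d_{\sigma\omega}\le2d_\sigma d_\omega$. Adding a letter at either end of a word multiplies $d$ by a number in $[1,A+1]$.

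\begin{Le}\label{ren} Uniformly for $x\in[0,1]$ one has $N_x(X)=(c(x)+o(1))X^{2\delta}$, where $c(x)\asymp1$.\end{Le}

Proof. Theorem 1 of \cite{La}, for the full shift $S$ on $\A^{\mathbb N}$, states the following. Let $f>0$ be a H\"older function that is not cohomologous to a function with values in a discrete subgroup of $\mathbb R$. Then the number of pairs $(k,y)$ with $S^ky=x$ and $\sum_{i<k}f(S^iy)\le\log X$ is asymptotic to $c(x)X^\theta$, uniformly in $x$. Here $c$ is continuous and positive, and $-\theta f$ has zero pressure.

Identify $\A^{\mathbb N}$ with $\CC_\A$ and take $f(y)=-\log y$. For $y=h_\sigma x$ the sum above is $\log K_\sigma(x)$, and $\theta=2\delta$ by Bowen's formula.

We check the condition on $f$. If it failed, the leading eigenvalues of all products of the matrices $M_a=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$, $a\in\A$, would lie in a discrete subgroup of $\mathbb R_{>0}$. Take letters $a\ne a'$. Let $\Lambda$ and $-1/\Lambda$ be the eigenvalues of $M_a$, and let $v>0$ and $v'$ be the diagonal entries of $M_{a'}$ in the corresponding orthonormal eigenbasis. Then $\operatorname{tr}M_a^kM_{a'}=v\Lambda^k+v'(-\Lambda)^{-k}$. The leading eigenvalue of this product is asymptotic to $v\Lambda^k$, so by discreteness it equals $v\Lambda^k$ for large $k$. Comparing determinants gives $vv'=\det M_{a'}$. Thus the symmetric matrix $M_{a'}$ is diagonal in this basis and commutes with $M_a$, which is false.

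This proves the lemma on $\CC_\A$. Fix $x_0\in\CC_\A$. Since each $\log K_\omega$ is $1$-Lipschitz, $N_x(X)\asymp X^{2\delta}$ for all $x\in[0,1]$ and large $X$. For words of length $k$ we have $|h_\sigma x-h_\sigma x_0|\le\epsilon_k$, where $\epsilon_k\to0$. Splitting off the first $k$ letters by (\ref{coc}), we get
\[
X^{-2\delta}N_x(X)=(1+O(\epsilon_k))\sum_{\sigma\in\A^k}K_\sigma(x)^{-2\delta}c(h_\sigma x_0)+o(1).
\]
As $k$ is arbitrary, the left side converges uniformly. The lemma is proved.

For $R>1$ let $W_R$ be the set of words $\sigma$ with $d_\sigma\ge R$ whose proper prefixes all have $d<R$. For such words $d_\sigma<(A+1)R$. Each word with $d\ge R$ has exactly one prefix in $W_R$. Hence (\ref{coc}) and Lemma \ref{ren} give
\begin{equation}\label{harm}
\sum_{\sigma\in W_R}K_\sigma(x)^{-2\delta}c(h_\sigma x)=c(x).
\end{equation}

\begin{Le}\label{fro} Let $X\ge1$ and let $J$ be an interval with $|J|\ge X^{-2}$. The number of words $\omega$ with $d_\omega\le X$ and $\alpha_\omega\in J$ is $\ll(X^2|J|)^\delta$.\end{Le}

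Proof. We may assume that $Y=|J|^{-1/2}>1$. Distinct fractions with denominators $O(Y)$ are $\gg|J|$ apart, and each has at most two expansions. So $O(1)$ of our words have $d_\omega<Y$. Each of the others is $\pi\omega'$ with $\pi\in W_Y$ and $|\alpha_\pi-\alpha_\omega|\le d_\pi^{-2}\le|J|$. This leaves $O(1)$ choices for $\pi$. Since $d_{\omega'}\le X/Y$, there are $\ll(X/Y)^{2\delta}$ choices for $\omega'$. The lemma is proved.

\section{Definition and properties of spread measures}

\begin{Op} Let $0<\gamma<1$. A finite measure $\mu$ on $[0,1]$ is \textbf{$\gamma$-spread at scale $r$} if there is a symmetric measure $\Pi$ on the set $\{(x,x')\in[0,1]^2:\gamma r\le|x-x'|\le r\}$ whose marginal lies between $\gamma\mu$ and $\mu$.\end{Op}

A regular measure is $\gamma$-spread at all scales $0<r\le1$ if $\gamma$ is small enough. Indeed, restrict $C^{-1}r^{-\kappa}\,\nu\times\nu$ to the set in question. By (\ref{reg}), the marginal has density between $C^{-2}-\gamma^\kappa$ and $1$.

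For a word $\pi$ let $\mu^\pi$ be the image of $K_\pi^{-2\delta}\mu$ under $h_\pi$. By (\ref{coc}), $(\mu^\omega)^\pi=\mu^{\omega\pi}$. We shall use three properties.
\begin{itemize}
\item[(i)] A sum of measures that are $\gamma$-spread at scale $r$ is $\gamma$-spread at scale $r$.
\item[(ii)] If $\mu$ is $\gamma$-spread at a scale $r'\in[r/C,r]$, then it is $(\gamma/C)$-spread at scale $r$.
\item[(iii)] If $\mu$ is $\gamma$-spread at scale $r$, then $\mu^\pi$ is $(\gamma/4)$-spread at scale $r/d_\pi^2$.
\end{itemize}
The first two are immediate. For the third, take the image of $(2d_\pi)^{-2\delta}\Pi$ under $h_\pi\times h_\pi$.

Given $R$, put
\begin{equation}\label{plus}
\mu^+=\sum_{\sigma\in W_R}\mu^\sigma,\qquad\mu_0=\mu,\qquad\mu_{k+1}=(\mu_k)^+ .
\end{equation}
By (\ref{harm}), $\int c\,d\mu_k=\int c\,d\mu$. Therefore $\|\mu_k\|\asymp\|\mu\|$, uniformly in $k$ and $R$.

\begin{Le}\label{sp1} There are constants $C_0>A^2$ and $\gamma_0>0$, depending only on $\A$, such that for every $\mu$ and $R$ the measure $\mu^+$ is $\gamma_0$-spread at all scales $r\in[C_0R^{-2},1]$.\end{Le}

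Proof. Group the words of $W_R$ according to their shortest suffix $\pi$ with $d_\pi\ge r^{-1/2}$. Then $d_\pi\le(A+1)r^{-1/2}$ and
\[
\mu^+=\sum_\pi(\xi_\pi)^\pi,\qquad\xi_\pi=\sum_{\omega:\ \omega\pi\in W_R}\mu^\omega .
\]
By (i)--(iii), it suffices to show that each $\xi_\pi$ is spread at scale $1$, with a constant depending only on $\A$. Put $X=R/d_\pi\ge\sqrt{C_0}/(A+1)$. Each $\omega$ in the last sum has $d_\omega\asymp X$. So $\mu^\omega$ has mass $\asymp X^{-2\delta}\|\mu\|$ and is supported within $O(X^{-2})$ of $\alpha_{\bar\omega}$.

Appending a letter to a nonempty word multiplies $d$ by at least $\theta=1+1/(A+1)$. Hence $\omega\pi\in W_R$ whenever $R\le d_{\omega\pi}<\theta R$. Since $d_{\omega\pi}=d_\pi K_{\bar\omega}(\alpha_\pi)$, Lemma \ref{ren} supplies $\gg X^{2\delta}$ such words $\omega$ when $C_0$ is large. Thus $\|\xi_\pi\|\gg\|\mu\|$.

On the other hand, Lemma \ref{fro} gives $\xi_\pi([x-t,x+t])\ll t^\delta\|\mu\|$ for all $x$ and all $t\ge X^{-2}$. Choose $t<1/2$, depending only on $\A$, so that this bound is at most $\|\xi_\pi\|/2$. Then enlarge $C_0$ so that $X^{-2}\le t$. The restriction of $\xi_\pi\times\xi_\pi/\|\xi_\pi\|$ to $\{|x-x'|\ge t\}$ shows that $\xi_\pi$ is $t$-spread at scale $1$. The lemma is proved.

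\begin{Le}\label{sp2} Let $R^2\ge C_0$, and let $\mu$ be $\gamma$-spread at all scales in $[1/T,1]$. Then every $\mu_k$ is $\gamma'$-spread at the same scales, where $\gamma'$ depends only on $\gamma$ and $\A$.\end{Le}

Proof. Fix $r\in[1/T,1]$. We write $\mu_k$ as a sum of pieces $(\mu_j)^\pi$, starting from the single piece with $j=k$ and $\pi$ empty. As long as a piece has $j\ge1$ and $rd_\pi^2<C_0R^{-2}$, replace it by the pieces $(\mu_{j-1})^{\sigma\pi}$, $\sigma\in W_R$. Every piece that occurs satisfies $rd_\pi^2\le C_1=4(A+1)^2C_0$.

For a final piece put $r'=\min(1,rd_\pi^2)\ge r$. The measure $\mu_j$ is $\min(\gamma,\gamma_0)$-spread at scale $r'$. For $j=0$ this is the hypothesis, and for $j\ge1$ it is Lemma \ref{sp1}. Since $r'/d_\pi^2\in[r/C_1,r]$, properties (i)--(iii) finish the argument. The lemma is proved.

\section{Two inequalities for sums of complex numbers}

Let $W$ be a finite set, let $E\subset W\times W$, and let $p=1+s$ with $0<s\le1$. For $z\in\mathbb C^W$ put
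\[
M(z)=\sum_\sigma|z_\sigma|,\qquad D(z)=M(z)-\Bigl|\sum_\sigma z_\sigma\Bigr|,\qquad\Delta(z)=M(z)^sD(z),
\]
\[
S_E(z)=M(z)^{s-1}\sum_{(\sigma,\sigma')\in E}|z_\sigma||z_{\sigma'}|,\qquad S_E(0)=0 .
\]
Thus $\Delta$ measures the cancellation in the sum, and $S_E$ measures the overlap of the pairs in $E$.

\begin{Le}\label{ent} Let $L\ge1$. Suppose that for each $\sigma$ there are at most $L$ elements $\sigma'$ with $(\sigma,\sigma')\notin E$. Then
\[
\Bigl|\sum_\sigma z_\sigma\Bigr|^p\le\sum_\sigma|z_\sigma|^p+s\log(2L)\,M(z)^p+s\log|W|\,S_E(z)-\Delta(z).
\]
\end{Le}

Proof. By homogeneity assume that $M(z)=1$, and put $w_\sigma=|z_\sigma|$. The left side is at most $|\sum z_\sigma|=1-\Delta(z)$. Since $w^s\ge1+s\log w$, we have $1\le\sum w_\sigma^p+s\mathcal H$, where $\mathcal H=-\sum w_\sigma\log w_\sigma$.

The numbers $t_\sigma=\sum_{\sigma':(\sigma,\sigma')\in E}w_{\sigma'}$ have $w$-average $S_E(z)$. So $t_\sigma\le S_E(z)$ for some $\sigma$. Consequently the mass of $w$ outside some set of at most $L$ elements is at most $S_E(z)$. Conditioning on membership in this set gives $\mathcal H\le\log2+\log L+S_E(z)\log|W|$. The lemma is proved.

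\begin{Le}\label{rot} Let $|\zeta_\sigma|=1$ for all $\sigma$, and let $|\zeta_\sigma-\zeta_{\sigma'}|\ge t>0$ for $(\sigma,\sigma')\in E$. Write $\zeta z=(\zeta_\sigma z_\sigma)$. Then for all $z,z'\in\mathbb C^W$
\[
t^2S_E(z)\le8\Delta(z)+8\Delta(z')+24M(z)^sM(z'-\zeta z).
\]
\end{Le}

Proof. Put $M=M(z)=M(\zeta z)$, and write $z_\sigma=|z_\sigma|v_\sigma$ with $|v_\sigma|=1$. Then
\[
\sum_{\sigma,\sigma'}|z_\sigma||z_{\sigma'}||v_\sigma-v_{\sigma'}|^2=2M^2-2\Bigl|\sum_\sigma z_\sigma\Bigr|^2\le4MD(z),
\]
and the same holds for $\zeta z$. Also
\[
|\zeta_\sigma-\zeta_{\sigma'}|^2\le2|v_\sigma-v_{\sigma'}|^2+2|\zeta_\sigma v_\sigma-\zeta_{\sigma'}v_{\sigma'}|^2 .
\]
Therefore $t^2S_E(z)\le8\Delta(z)+8\Delta(\zeta z)$.

It remains to show that $\Delta(\zeta z)\le\Delta(z')+3M^s\epsilon$, where $\epsilon=M(z'-\zeta z)$. We have $D(\zeta z)\le D(z')+2\epsilon$. Put $M'=M(z')$. If $M\le M'$, then $M^sD(z')\le\Delta(z')$. If $M>M'$, then
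\[
M^sD(z')-\Delta(z')\le(M^s-M'^s)M'\le M^s(M-M')\le M^s\epsilon .
\]
The lemma is proved.

\section{Estimate of the sums $F_m$}

In this section $0<\eta<1$ and $\gamma>0$ are given. We take $R$ large in terms of $\eta,\gamma,\A$, and then $s>0$ small in terms of $R,\gamma,\A$. Put $p=1+s$ and $W=W_R$. Since $\delta<1$, we may assume that $|W|\le R^2$ and $|W|^s\le2$. H\"older's inequality then gives
\begin{equation}\label{hol}
M(z)^p\le2\sum_\sigma|z_\sigma|^p\qquad(z\in\mathbb C^W).
\end{equation}
Let $\Omega_0$ be the set of words with $d<R$, and let $\Omega_{m+1}=\{\sigma\omega:\sigma\in W,\ \omega\in\Omega_m\}$. These finite sets partition the set of all words, and the factorization $\sigma\omega$ is unique.

Let $T\ge R^2$, and let $\Psi$ be a Schwartz function with spectrum in the interval
\begin{equation}\label{band}
|t-T|\le R^{-2}T .
\end{equation}
For $m,j\ge0$ define
\[
F_m^{(j)}(x,u)=\sum_{\omega\in\Omega_m}\lambda_\omega(x)^jK_\omega(x)^{-2\delta}\,\Psi(u-\log K_\omega(x)),\qquad F_m=F_m^{(0)}.
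\]
We write $F(x)$ for the function $u\mapsto F(x,u)$, and we put
\[
\|F\|_\mu^p=\int\|F(x)\|_p^p\,d\mu(x),\qquad B_m(\mu)=\|F_m\|_\mu^p,\qquad B_m^*(\mu)=\sup_{j\ge0}2^{-jp}\|F_m^{(j)}\|_\mu^p .
\]
Clearly $B_m\le B_m^*<\infty$. The sums with $j\ge1$ serve only to control error terms. By (\ref{coc}),
\[
F_{m+1}=\sum_{\sigma\in W}Z_\sigma,\qquad Z_\sigma(x,u)=K_\sigma(x)^{-2\delta}F_m\bigl(h_\sigma x,\,u-\log K_\sigma(x)\bigr).
\]
Put $\vartheta=R^{-2\delta s}$. Since $K_\sigma\ge R$ on $W$, every function $F$ satisfies
\begin{equation}\label{push}
\int\sum_{\sigma\in W}K_\sigma(x)^{-2\delta p}\|F(h_\sigma x)\|_p^p\,d\mu(x)\le\vartheta\|F\|_{\mu^+}^p .
\end{equation}

The next lemma says that a small change of $x$ essentially rotates each $Z_\sigma$.

\begin{Le}\label{loc} Let $|x-x'|\le R^{2-\eta}/T$ and $\tau_\sigma=\log(K_\sigma(x')/K_\sigma(x))$. Then, with an absolute implied constant,
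\[
\|Z_\sigma(x')-e^{-iT\tau_\sigma}Z_\sigma(x)\|_p\ll K_\sigma(x)^{-2\delta}\Bigl(R^{-\eta}\|F_m(h_\sigma x)\|_p+\sum_{j\ge1}(4R^{-\eta})^j\|F_m^{(j)}(h_\sigma x)\|_p\Bigr).
\]
\end{Le}

Proof. Put $y=h_\sigma x$, $y'=h_\sigma x'$ and $\tau=\tau_\sigma$. Then $|y-y'|\le R^{-\eta}/T$ and $|\tau|\le|x-x'|\le R^{-\eta}$. After the shift $v=u-\log K_\sigma(x)$, the function to be estimated is $K_\sigma(x)^{-2\delta}$ times
\begin{multline*}
e^{-2\delta\tau}\bigl(F_m(y',v-\tau)-F_m(y,v-\tau)\bigr)+(e^{-2\delta\tau}-1)F_m(y,v-\tau)\\
+\bigl(F_m(y,v-\tau)-e^{-iT\tau}F_m(y,v)\bigr).
\end{multline*}
The second term has norm $\ll R^{-\eta}\|F_m(y)\|_p$. For the third, apply Bernstein's inequality to $e^{-iTv}F_m(y,v)$. By (\ref{band}), this bounds its norm by $R^{-2}T|\tau|\,\|F_m(y)\|_p\le R^{-\eta}\|F_m(y)\|_p$.

For the first term, note that the Fourier transform of $F_m(y')$ is $\widehat\Psi(t)\sum_\omega K_\omega(y')^{-2\delta-it}$, and that $K_\omega(y')=K_\omega(y)\bigl(1+(y'-y)\lambda_\omega(y)\bigr)$. The binomial series gives
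\[
F_m(y')-F_m(y)=\sum_{j\ge1}(y-y')^j\prod_{l=0}^{j-1}\frac{2\delta+l+\partial_u}{l+1}\;F_m^{(j)}(y).
\]
All spectra lie in $[-2T,2T]$. So each factor of the product multiplies the $L^p$ norm by at most $2+2T\le4T$. The lemma is proved.

\begin{Le}\label{step} If $\mu$ is $\gamma$-spread at all scales in $[1/T,1]$, then
\begin{align}
B_{m+1}(\mu)&\le\vartheta\bigl((1+2\eta s\log R)B_m(\mu^+)+sB_m^*(\mu^+)\bigr),\label{s1}\\
B_{m+1}^*(\mu)&\le\vartheta\bigl(4B_m(\mu^+)+\tfrac12B_m^*(\mu^+)\bigr).\label{s2}
\end{align}
\end{Le}

Proof. Write $B=B_m(\mu^+)$ and $B^*=B_m^*(\mu^+)$. In this proof implied constants depend only on $\gamma$ and $\A$.

We begin with (\ref{s2}). Expand $\lambda_{\sigma\omega}^j$ by (\ref{lam}), and use $|\lambda_\sigma|\le1$ and $|h_\sigma'|\le R^{-2}$. By (\ref{hol}) and (\ref{push}),
\[
\|F_{m+1}^{(j)}\|_\mu\le(2\vartheta)^{1/p}\sum_{l=0}^j\binom jlR^{-2l}\|F_m^{(l)}\|_{\mu^+}\le(2\vartheta)^{1/p}\bigl(B^{1/p}+2^j\cdot2R^{-2}(B^*)^{1/p}\bigr).
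\]
Hence $B^*_{m+1}(\mu)\le4\vartheta(B+2R^{-2}B^*)$, which gives (\ref{s2}).

To prove (\ref{s1}), regard $Z(x,u)=(Z_\sigma(x,u))$ as a vector in $\mathbb C^W$. Let $E$ be the set of pairs with $|\alpha_\sigma-\alpha_{\sigma'}|>R^{\eta-2}$. By Lemma \ref{fro}, each $\sigma$ has $\ll R^{\eta\delta}$ partners outside $E$. So Lemma \ref{ent} applies with $2L=R^\eta$. By (\ref{push}) and (\ref{hol}),
\[
\iint\sum_\sigma|Z_\sigma|^p\,du\,d\mu\le\vartheta B,\qquad\iint M(Z)^p\,du\,d\mu\le2\vartheta B .
\]
Put $G=\iint\Delta(Z)\,du\,d\mu$. Integrating Lemma \ref{ent}, we obtain
\begin{equation}\label{pre}
B_{m+1}(\mu)\le\vartheta(1+2\eta s\log R)B+2s\log R\iint S_E(Z)\,du\,d\mu-G .
\end{equation}

The set $E$ is covered by the $O(\log R)$ sets
\[
E_l=\{(\sigma,\sigma'):2^{-l-1}<|\alpha_\sigma-\alpha_{\sigma'}|\le2^{-l}\},\qquad1\le2^l\le R^{2-\eta}.
\]
Fix $l$, and let $\Pi$ be the measure showing that $\mu$ is spread at the scale $2^l/T\in[1/T,1]$. The mixed derivative of $\log(1+\alpha x)$ is $(1+\alpha x)^{-2}\in[\frac14,1]$. Therefore, in the notation of Lemma \ref{loc},
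\[
\tfrac14|\alpha_\sigma-\alpha_{\sigma'}||x-x'|\le|\tau_\sigma-\tau_{\sigma'}|\le|\alpha_\sigma-\alpha_{\sigma'}||x-x'| .
\]
For $(x,x')$ in the support of $\Pi$ and $(\sigma,\sigma')\in E_l$ this gives $\gamma/8\le T|\tau_\sigma-\tau_{\sigma'}|\le1$. So Lemma \ref{rot} applies to $E_l$ with
\[
\zeta_\sigma=e^{-iT\tau_\sigma},\qquad t=\gamma/16,\qquad z=Z(x,u),\qquad z'=Z(x',u).
\]
Integrate its conclusion against $du\,d\Pi$. Both marginals of $\Pi$ lie between $\gamma\mu$ and $\mu$, so
\[
\iint S_{E_l}(Z)\,du\,d\mu\ll G+\iint M(z)^sM(z'-\zeta z)\,du\,d\Pi .
\]
By (\ref{hol}), Lemma \ref{loc}, Minkowski's inequality and (\ref{push}),
\[
\Bigl(\iint M(z'-\zeta z)^p\,du\,d\Pi\Bigr)^{1/p}\ll\Bigl(R^{-\eta}+\sum_{j\ge1}(8R^{-\eta})^j\Bigr)(\vartheta B^*)^{1/p}\ll R^{-\eta}(\vartheta B^*)^{1/p}.
\]
Also $\iint M(z)^p\,du\,d\Pi\le2\vartheta B^*$. Apply H\"older's inequality and sum over $l$. For some $C=C(\gamma,\A)$ this gives
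\[
2s\log R\iint S_E(Z)\,du\,d\mu\le Cs(\log R)^2\bigl(G+R^{-\eta}\vartheta B^*\bigr).
\]
By the choice of $R$ and then $s$, we have $C(\log R)^2R^{-\eta}\le1$ and $Cs(\log R)^2\le1$. The right side is then at most $G+s\vartheta B^*$, and (\ref{pre}) gives (\ref{s1}). The lemma is proved.

\begin{Th}\label{key} Let $0<\eta<1$ and $\gamma>0$. For every sufficiently large $R$ there is $s>0$ with the following property. If $T\ge R^2$, the spectrum of $\Psi$ lies in (\ref{band}), and $\mu$ is $\gamma$-spread at all scales in $[1/T,1]$, then
\[
\|F_k\|_\mu^p\ll_RR^{-(2\delta-3\eta)sk}\,\|\Psi\|_p^p\,\|\mu\|\qquad(k\ge0).
\]
\end{Th}

Proof. Choose $R$ and $s$ for the constant $\gamma'$ of Lemma \ref{sp2}, which does not depend on $R$. Then Lemma \ref{step} applies to all the measures $\mu_j$. For $0\le m\le k$ put
\[
V_m=B_m(\mu_{k-m})+2sB_m^*(\mu_{k-m}).
\]
We may assume that $\eta\log R\ge8$. Then (\ref{s1}) and (\ref{s2}) give
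\[
V_{m+1}\le\vartheta(1+2\eta s\log R+8s)V_m\le R^{-(2\delta-3\eta)s}V_m .
\]
Finally, $V_0\ll_R\|\Psi\|_p^p\|\mu_k\|\ll\|\Psi\|_p^p\|\mu\|$ and $\|F_k\|_\mu^p\le V_k$. The theorem is proved.

\section{The basis of the proof of formula (\ref{main})}

Consider the measure
\[
\rho_x=\sum_\omega K_\omega(x)^{-2\delta}\,\e_{\log K_\omega(x)}
\]
on $[0,\infty)$, where the sum is over all words. By Lemma \ref{ren}, it gives mass $O(1)$ to every unit interval, and $\rho_x((u,u+h])\to2\delta c(x)h$ as $u\to\infty$, for each fixed $h>0$.

Fix a real even Schwartz function $\varphi$ with spectrum in $[-1,1]$ and with $\widehat\varphi=1$ on $[-\frac12,\frac12]$. For any function $G$ put $G_T(u)=TG(Tu)$. The two properties of $\rho_x$ imply that, for each fixed $T_0$,
\begin{equation}\label{low}
\rho_x*\varphi_{T_0}(u)\to2\delta c(x)\qquad(u\to\infty).
\end{equation}

\begin{Le}\label{high} Let $0<\varepsilon<\delta$ and $\gamma>0$. There is a power of two $T_0$ with the following property. Let $n\ge1$, and let $T_1$ be a power of two with $T_0\le T_1\le e^{(2\delta-\varepsilon)n}$. If $\mu$ is $\gamma$-spread at all scales in $[1/T_1,1]$, then
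\[
\int\!\!\int_n^{n+3}\bigl|\rho_x*(\varphi_{T_1}-\varphi_{T_0})(u)\bigr|\,du\,d\mu(x)\ll_{\varepsilon,\gamma}n^{-2}\|\mu\| .
\]
\end{Le}

Proof. Assume that $\|\mu\|=1$, and put $\eta=\varepsilon/10$. Take $R$ and $s$ from Theorem \ref{key}, with $R^\eta\ge2A+2$, and take $T_0\ge4R^2$. Let $\Phi=\varphi-\varphi_{1/2}$. Then $\varphi_{T_1}-\varphi_{T_0}=\sum\Phi_T$, the sum being over the powers of two in $(T_0,T_1]$.

The spectrum of $\Phi$ lies in $\frac14\le|t|\le1$. A smooth partition of unity writes $\Phi$ as a finite sum of Schwartz functions $\psi$ and their complex conjugates, where each $\psi$ has spectrum in an interval $|t-t_0|\le R^{-2}t_0$ with $t_0\in[\frac14,1]$. Theorem \ref{key} applies to $\Psi=\psi_T$, with $t_0T$ in place of $T$. Moreover, $\|\Psi\|_p^p\ll T^s$ and $\rho_x*\Psi=\sum_mF_m(x)$.

For $\omega\in\Omega_m$ we have $K_\omega\le R^{(1+\eta)(m+1)}$. Consider first the $m$ with $(m+1)\log R\le(1-\eta)n$. Their words satisfy $\log K_\omega\le(1-\eta^2)n$ and have total $\rho_x$-mass $O(n)$. Since $|\Psi(v)|\ll T^{-2}|v|^{-3}$, they contribute $\ll(Tn)^{-2}$ at each $u\ge n$.

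For the other $m$ we use H\"older's inequality and Theorem \ref{key}, and sum a geometric series. As $(2\delta-3\eta)(1-\eta)\ge2\delta-\varepsilon/2$, their contribution to the integral is
\[
\ll\bigl(Te^{-(2\delta-\varepsilon/2)n}\bigr)^{s/p}.
\]
Summing over $T$ gives $\ll n^{-2}+e^{-\varepsilon sn/(2p)}\ll n^{-2}$. The lemma is proved.

\begin{Le}\label{count} Let $n=\lfloor\log X\rfloor\ge1$, $0<H\le X$ and $T\ge1$. Put
\[
\mathcal E=\int_n^{n+3}|\rho_\beta*\varphi_T(u)-2\delta c(\beta)|\,du .
\]
Then the left side of (\ref{main}) is $\ll HX^{2\delta}\bigl(\mathcal E+X/(HT)+H/X\bigr)$.
\end{Le}

Proof. For $y\in[X,2X]$ let $I_y=(\log y,\log(y+H)]\subset[n,n+3]$. Then
\[
N_\beta(y+H)-N_\beta(y)=y^{2\delta}\rho_\beta(I_y)\bigl(1+O(H/X)\bigr),\qquad|I_y|=\frac Hy\bigl(1+O(H/X)\bigr).
\]
A given point belongs to $I_y$ for a set of $y$ of measure at most $H$. Hence $\int_X^{2X}\rho_\beta(I_y)\,dy\ll H$, which accounts for the two $O$-terms. For the same reason,
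\[
\int_X^{2X}\Bigl|\int_{I_y}\rho_\beta*\varphi_T(u)\,du-2\delta c(\beta)|I_y|\Bigr|\,dy\le H\mathcal E .
\]
Since $\varphi$ has integral $1$ and decays rapidly,
\[
\Bigl|\rho_\beta(I_y)-\int_{I_y}\rho_\beta*\varphi_T(u)\,du\Bigr|\ll\sum_{w\in\partial I_y}\int(1+T|v-w|)^{-2}\,d\rho_\beta(v).
\]
Each endpoint $w$ satisfies $dw/dy\asymp1/X$, and $\rho_\beta$ is bounded on unit intervals. So the integral of the right side over $y$ is $\ll X/T$. The lemma is proved.

\section{Proof of Theorems \ref{T1}--\ref{T3}}

We may assume throughout that $\varepsilon<\delta$.

\medskip
\emph{Proof of Theorem \ref{T2}.} It suffices to treat each rational $\varepsilon$ separately. For a large integer $n$ let $T_1=T_1(n)$ be the largest power of two not exceeding $e^{(2\delta-\varepsilon/2)n}$. Apply Lemma \ref{high} to $\nu$, with $\varepsilon/2$ in place of $\varepsilon$. Since $\sum n^{-2}$ converges, $\nu$-almost every $\beta$ satisfies
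\begin{equation}\label{goal}
\int_n^{n+3}\bigl|\rho_\beta*(\varphi_{T_1}-\varphi_{T_0})(u)\bigr|\,du\to0\qquad(n\to\infty).
\end{equation}
Together with (\ref{low}), this gives $\mathcal E\to0$ in Lemma \ref{count} with $T=T_1$. In the stated range of $H$ we also have $X/(HT_1)+H/X\ll X^{-\varepsilon/2}$. This proves (\ref{main}).

\medskip
\emph{Proof of Theorem \ref{T1}.} Let $\beta$ satisfy Theorem \ref{T2}, and take $H=X^{1/2-\delta}$. This value is allowed because $\delta>1/2$, and it tends to zero. Put $g(y)=H^{-1}(N_\beta(y+H)-N_\beta(y))$. A word $\omega$ is counted in $g(y)$ exactly when $K_\omega(\beta)-H\le y<K_\omega(\beta)$. Therefore
\[
\int_n^{n+1-H}g(y)\,dy\le r_\beta(n)\le\int_{n-H}^{n+1}g(y)\,dy .
\]
By (\ref{main}),
\[
\sum_{X+1\le n\le2X-1}\bigl|r_\beta(n)-2\delta c(\beta)n^{2\delta-1}\bigr|\le o(X^{2\delta})+O(HX^{2\delta})=o(X^{2\delta}).
\]
The ranges with $X=(3/2)^j$ cover all large integers, and summing over them gives the formula of the theorem. Each $n\asymp X$ with $r_\beta(n)=0$ contributes $\gg X^{2\delta-1}$ to the sum. So there are only $o(X)$ such $n$.

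\medskip
\emph{Proof of Theorem \ref{T3}.} Here the first letters of the word take the place of the random parameter. Let $T_1$ be the largest power of two not exceeding $\exp\bigl((\frac{2\delta}{1+\delta}-\frac\varepsilon2)n\bigr)$, and put
\[
Y=(C_0T_1)^{1/2},\qquad\mu=\sum_{\sigma\in W_Y}K_\sigma(\beta)^{-2\delta}\,\e_{h_\sigma\beta}.
\]
This is the measure $(\e_\beta)^+$ of (\ref{plus}), with $Y$ in place of $R$. Hence $\|\mu\|\asymp1$, and by Lemma \ref{sp1} the measure $\mu$ is $\gamma_0$-spread at all scales in $[1/T_1,1]$.

Put $G=\varphi_{T_1}-\varphi_{T_0}$, where $T_0$ is given by Lemma \ref{high} for $\varepsilon/4$ and $\gamma_0$. The words with $d<Y$ have total $\rho_\beta$-mass $O(n)$, located below $n/2+O(1)$. Every other word has a unique prefix in $W_Y$. So for $u\ge n$, formula (\ref{coc}) gives
\[
\rho_\beta*G(u)=\sum_{\sigma\in W_Y}K_\sigma(\beta)^{-2\delta}\,(\rho_{h_\sigma\beta}*G)\bigl(u-\log K_\sigma(\beta)\bigr)+O(n^{-2}).
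\]
For $u\in[n,n+3]$, the arguments $u-\log K_\sigma(\beta)$ are covered by $O(1)$ intervals $[n',n'+3]$, independent of $\sigma$, with
\[
n'=n-\log Y+O(1)\ge\frac n{1+\delta}-O(1).
\]
For large $n$ we therefore have $T_1\le e^{(2\delta-\varepsilon/4)n'}$. Lemma \ref{high}, applied to $\mu$ on these intervals, proves (\ref{goal}) for the given $\beta$. In the stated range of $H$ we again have $X/(HT_1)+H/X\ll X^{-\varepsilon/2}$. Now (\ref{low}) and Lemma \ref{count} give (\ref{main}). The theorems are proved.

\end{document}
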